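\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{main}}

\begin{document}

\title[]{Characterizing Heegaard embeddings of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth embedding of a closed connected $3$-manifold in $S^3\times\R$ is isotopic to a Heegaard embedding, in the sense of Agol and Freedman, if and only if neither complementary region in $S^4$ needs a $3$-handle. For an arbitrary embedding, the number of ambient $0$-surgeries required to reach Heegaard position equals the number of $3$-handles which the two regions need. The corresponding formula for the number of local maxima is shown to be false. We also deduce that every splitting of $S^4$ into two $2$-handlebodies comes from a pair of unlinks.
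\end{abstract}

\maketitle

\section{Introduction}
All manifolds and isotopies are smooth. We regard $S^3\times\R$ as $S^4$ with its poles removed and write $h$ for the height function. A closed connected $3$-manifold $M\subset S^4$ cuts $S^4$ into two compact \emph{sides} $A$ and $B$. The embedding is \emph{Heegaard} if $h|M$ is a Morse function whose critical values increase with the index and whose nonempty regular levels are Heegaard surfaces of their level $3$-spheres. Agol and Freedman \cite[Theorem 4.1]{AF} proved that if $M\subset S^3\times\R$ and $h|M$ is a Morse function with just one local maximum, then $M$ is isotopic to a Heegaard embedding.

To apply their theorem one must first find a position with one local maximum. Our main result replaces this hypothesis by a necessary and sufficient condition on the diffeomorphism types of the sides. A \emph{$2$-handlebody} is a compact $4$-manifold which can be built from handles of index at most $2$.

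\begin{mainthm}
For a closed connected $3$-manifold $M\subset S^3\times\R\subset S^4$ the following are equivalent.
\begin{enumerate}
\item $M$ is isotopic to a Heegaard embedding.
\item $M$ can be isotoped so that $h|M$ is Morse with one local maximum.
\item Both sides of $M$ are $2$-handlebodies.
\end{enumerate}
The isotopies may be taken in $S^3\times\R$ or in $S^4$.
\end{mainthm}

\noindent\emph{Remark.} The new implication is $(3)\Rightarrow(2)$. The implication $(2)\Rightarrow(1)$ is the theorem of \cite{AF}, and the elementary implications $(1)\Rightarrow(2)\Rightarrow(3)$ are implicit there. Condition (3) asks nothing of the gluing map, nor of the Andrews--Curtis classes of the handle decompositions. It holds for every regular level between the indices $1$ and $3$ of every ordered Morse function on $S^4$, however complicated.

There is also an exact statement with no hypothesis on the embedding. Let $n_3(A)$ be the least number of $3$-handles in a handle decomposition of $A$. Then $n_3(A)+n_3(B)$ ambient $0$-surgeries are necessary and sufficient to reach Heegaard position (Theorem \ref{surgery}). One might expect the least number of local maxima to be $1+n_3(A)+n_3(B)$. By Theorem \ref{main} this is so when $n_3(A)+n_3(B)=0$, but when the sum is $1$ the number of maxima is already unbounded (Theorem \ref{spun}).

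Splittings into two $2$-handlebodies were studied by Quinn \cite{Quinn}, up to deformation of their spines. Scharlemann \cite{Sch} used the levels of $h|M$ to prove the Schoenflies conjecture for embeddings of genus at most $3$, and the sequel \cite{AF2} to \cite{AF} obstructs embeddings with a prescribed height function. We know of no earlier result which removes local maxima using only the handle structures of the sides. Our proof uses Cerf theory \cite{Cerf,Lau}. It also borrows from \cite{AF} the idea of eliminating a local minimum along an arc which is disposed of at a higher level.

Section 2 gives lower bounds for the number of local maxima. Section 3 treats ambient surgery, assuming Theorem \ref{main}. That theorem is proved in Section 4, and Section 5 relates it to Kirby diagrams and to the Schoenflies problem.

\section{Embeddings with many local maxima}
Let $\mu(M)$ be the least number of local maxima of $h|M$ over generic positions isotopic to $M$ in $S^4$. Since a rotation of $S^4$ reverses $h$, this is also the least number of local minima. At a critical point of $h|M$ which is a regular point of $h$, a transverse curve along which $h$ increases passes from one side of $M$ to the other. We say that the first side lies \emph{below} the point and the second \emph{above} it, and use the same words for other functions.

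The following count is essentially that of \cite[Section 2]{AF}.

\begin{prop}\label{lower}
$\mu(M)\geq 1+n_3(A)+n_3(B)$.
\end{prop}

\begin{proof}
Build the sides by increasing $h$. A critical point of $h|M$ of index $j$ attaches a $j$-handle to the side above it and leaves the other side unchanged. The poles contribute a $0$-handle and a $4$-handle, and the latter cancels the $3$-handle at the absolute maximum of $M$. One $3$-handle remains for each other local maximum.
\end{proof}

If $n_3(A)=0$, then $A$ is built from $M$ with handles of index at least $2$, so $\pi_1(M)\to\pi_1(A)$ is onto. In particular, the boundary of a tubular neighborhood of a $2$-knot with noncyclic group has $\mu\geq2$. The next theorem shows that much more can be forced. It adapts to hypersurfaces the meridional rank bound for knotted surfaces, which Meier and Zupan \cite{MZ} applied to spun torus knots.

\begin{theorem}\label{spun}
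For $n\geq2$, let $B$ be a tubular neighborhood of the spun $(n,n+1)$ torus knot, $A$ its exterior, and $M=\partial B$. Then $n_3(A)=1$ and $n_3(B)=0$, but $\mu(M)\geq n$.
\end{theorem}

\begin{proof}
Clearly $B\cong S^2\times D^2$ has $n_3(B)=0$. A torus knot is a union of trivial arcs in two complementary solid tori. Its exterior $E$ is therefore obtained from a collar on a meridional annulus $R\subset\partial E$ by attaching one $1$-handle and one $2$-handle. Now $A=(R\times D^2)\cup(E\times S^1)$, and the product of a $j$-handle with $S^1$ is a $j$-handle together with a $(j+1)$-handle. Thus $n_3(A)\leq1$. Equality holds because
$$\pi_1(A)=\pi_1(E)=\langle a,b\mid a^n=b^{n+1}\rangle$$
is not cyclic.

Send $a$ to the cycle $(1\,2\cdots n)$ and $b$ to $(1\,2\cdots n+1)$. The meridian $ab^{-1}$ goes to a transposition. So $A$ has a connected $(n+1)$-sheeted cover whose boundary consists of one connected double cover of $M$ and $n-1$ copies of $M$. Attach a copy of $B$ to each of these $n$ components by the covering map. We obtain a connected space $Y$ and a map $\pi:Y\to S^4$.

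Put $M$ in any generic position and let $c(t)$ count the components of $\{h\circ\pi\leq t\}$. Just above the south pole, $c$ is $n+1$ if that pole lies in $A$, and $n$ if it lies in $B$. At the top $c=1$. Flows tangent to $M$ lift to $Y$, so $c$ can fall only at a critical point $p$ of $h|M$.

Let $U$ be a small ball about $p$. Then $\pi^{-1}(U)$ consists of $n-1$ copies of $U$ and one further piece, made of two copies of $U$ identified along $B\cap U$. Components of the sublevel set can merge only in a piece whose part strictly lower than $p$ is disconnected. This happens only in the last piece, and only if no point of $B\cap U$ is lower than $p$. In that case $p$ is a local minimum with $B$ above it, and $c$ falls by at most one.

If the south pole is in $A$, there are thus at least $n$ local minima. If it is in $B$, there are at least $n-1$ with $B$ above them, and the absolute minimum has $A$ above it.
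\end{proof}

\section{Stabilizing an arbitrary embedding}

\noindent{\bf Definition.} An \emph{ambient $0$-surgery} on $M$ transfers a tubular neighborhood of a properly embedded arc in one side to the other side. It replaces $M$ by an embedded $M\sharp(S^1\times S^2)$. Let $s(M)$ be the least number of successive ambient $0$-surgeries after which $M$ is isotopic to a Heegaard embedding.

The proof of \cite[Theorem 5.1]{AF} gives $s(M)\leq\mu(M)-1$. Here is the exact value.

\begin{theorem}\label{surgery}
For every closed connected $M^3\subset S^4$, $s(M)=n_3(A)+n_3(B)$.
\end{theorem}

\begin{proof}
Choose handle decompositions of the sides with the fewest $3$-handles and no $4$-handles, the $3$-handles being attached last. The cocores of the $3$-handles are proper arcs, which we may take to be disjoint. Surger $M$ along all of them. Each side loses its $3$-handles and gains only $1$-handles, so Theorem \ref{main} applies to the result.

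Conversely, suppose one surgery along an arc in $A$ produces sides $A'$ and $B'$. Then $A$ is $A'$ with a $3$-handle attached, so $n_3(A)\leq n_3(A')+1$. Also $B'\cong B\natural(S^1\times B^3)$, so $B$ is diffeomorphic to $B'$ with a $2$-handle attached, and $n_3(B)\leq n_3(B')$. Each surgery therefore lowers the sum by at most one. The sum is zero for a Heegaard embedding.
\end{proof}

For the embeddings of Theorem \ref{spun}, $s=1$ while $\mu-1\geq n-1$.

\section{Proof of Theorem \ref{main}}

\begin{theorem}\label{main}
A closed connected $3$-manifold $M\subset S^3\times\R\subset S^4$ is isotopic to a Heegaard embedding if and only if it can be isotoped so that $h|M$ is Morse with one local maximum, and this holds if and only if both sides are $2$-handlebodies. The isotopies may be taken in $S^3\times\R$ or in $S^4$.
\end{theorem}

The essential step works in any $4$-manifold. A Morse function is \emph{excellent} if its critical values are distinct, and \emph{ordered} if they increase with the index.

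\begin{theorem}\label{general}
Let $X$ be a closed connected oriented $4$-manifold, and $h$ an excellent ordered function on $X$ with one local minimum and one local maximum. If a closed connected hypersurface $M$ cuts $X$ into two $2$-handlebodies, then $M$ can be isotoped so that $h|M$ is Morse with one local minimum.
\end{theorem}

The plan is to start with a function suited to $M$ and deform it to $h$. Moving ambient critical points of index at most $2$ will cost no local maxima on $M$. Dually, moving those of index at least $2$ will cost no local minima. We arrange for all moves of the first kind to come first. At the changeover we use the absence of extra maxima to remove the extra minima.

We need three facts from Cerf theory \cite{Cerf}.
\begin{enumerate}
\item[(C1)] Functions $f_0,f_1$ joined by a path of excellent functions are \emph{equivalent}: $f_1=\psi\circ f_0\circ\Phi$, where $\Phi$ is isotopic to the identity and $\psi$ is an increasing diffeomorphism.
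\item[(C2)] A generic path is excellent except at finitely many \emph{events}, at which two critical values cross or a pair of critical points is born or dies. The excellent functions near an event form two connected classes, distinguished by the order of the two values or by the presence of the pair.
\item[(C3)] Two ordered functions on $X$, each with one local minimum and one local maximum, are joined by a path of ordered Morse functions once suitably many trivial pairs of indices $(1,2)$ and $(2,3)$ have been created in each \cite[Theorem 1.6]{Lau}. A pair of indices $(j,j+1)$ is created in a level separating the indices $\leq j$ from the rest. By uniqueness of births, neither the place in that level nor the order of creation matters; see \cite[Lemma 2.5]{Lau}.
\end{enumerate}
Facts (C1) and (C2) also hold on a compact $4$-manifold $W$, for functions which agree near $\partial W$ and have $\partial W$ as their top level, assumed regular. Isotopies of $W$ are always fixed near $\partial W$.

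Let $H\subset W$ be a compact properly embedded hypersurface; $\partial W$ may be empty. Write $m(f,H)$ for the least number of interior local maxima of $f|H'$, over all $H'$ isotopic to $H$ for which $f|H'$ is Morse. This depends only on the equivalence class of $f$. We control it by the following local computation.

\begin{lemma}\label{thin}
Let $U=D^k\times D^{4-k}$, $k\leq2$, be a chart in the interior of $W$, with coordinates $(x,y)$ and $r=|y|$. After an arbitrarily small perturbation of $H$ there is an $\epsilon>0$ with the following property. If $u$ is a smooth function on $U$ depending only on $x$ and $r$, with $u_r\geq2r$, then at every critical point of $u|H$ with $r\leq\epsilon$ the Hessian has a positive eigenvalue.
\end{lemma}

\begin{proof}
Consider the condition that a point of $H$ lies on $\{y=0\}$ and its tangent space contains all the $y$-directions. This has codimension $2(4-k)>3$, so generically it never holds. By compactness there are $c,\kappa,\epsilon>0$ such that, where $r\leq\epsilon$, the Euclidean unit normal $\nu$ of $H$ has $y$-component of length at least $c$ and the second fundamental form has norm at most $\kappa$. We may assume $\epsilon<c/\kappa$.

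At a critical point of $u|H$ with $r\leq\epsilon$, the gradient $\nabla u$ is a multiple of $\nu$. Its $y$-component has length $u_r$, so $|\nabla u|\leq u_r/c$.

Suppose $r>0$. As $4-k\geq2$, there is a unit vector $w$ in the $y$-directions orthogonal to $y$. It is orthogonal to $\nabla u\neq0$, hence tangent to $H$, and
$$\Hess(u|H)(w,w)\ \geq\ \Hess u(w,w)-\kappa|\nabla u|\ \geq\ u_r\left(\frac1r-\frac\kappa c\right)\ >\ 0.$$
If $r=0$, then $\nabla u=0$, so $\Hess(u|H)$ is the restriction of $\Hess u$. The latter is positive definite on the $y$-directions, and these meet the tangent space of $H$ nontrivially.
\end{proof}

\begin{lemma}\label{invariance}
Suppose excellent functions $f_0,f_1$ on $W$ are joined by a generic path in which every critical point taking part in an event has index at most $2$. Then $m(f_0,H)=m(f_1,H)$.
\end{lemma}

\begin{proof}
Since the path can be reversed, it is enough to show that $m$ does not increase at a single event $f_*$. We first represent the classes before and after the event by functions $f_-$ and $f_\lambda$ which differ only in a chart $U$ as above, where
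\begin{equation}\label{model}
f_-=g(x)+r^2,\qquad f_\lambda=f_--\lambda(r)\rho(x).
\end{equation}
Here $\rho\geq0$ is supported in the interior of $D^k$, and $\lambda$ is a \emph{cutoff}: a nonincreasing function equal to $1$ near $0$ and to $0$ near the radius of $D^{4-k}$. Fix a cutoff $\lambda$ and a bump function $\omega(x)\geq0$ equal to $1$ near $0$, and let $\delta>0$ be sufficiently small.

If the value of $q$ passes downward through that of $p$, let $U$ be a Morse chart about $q$, so that $k$ is the index of $q$. Obtain $f_-$ from $f_*$ by subtracting $\delta$ times a bump function at $p$, and put $\rho=2\delta\omega$.

At a birth or death, choose $U$ with $|x_1|<1$ and
$$f_*=\text{const}+x_1^3-x_2^2-\dots-x_k^2+r^2.$$
The indices involved are $k-1$ and $k$, so $k\leq2$. Let $f_-$ be a small perturbation of $f_*$ equal to $f_*\pm\delta x_1$ on $U$, with the sign $+$ for a birth and $-$ for a death. Put $\rho=2\delta\omega\cdot(1\pm x_1)$. Near the origin $f_\lambda=f_*\mp\delta x_1-2\delta$, as required. In both cases (C2) shows that $f_-$ and $f_\lambda$ represent the two classes.

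Now let the cutoff vary. We always have $\partial f_\lambda/\partial r\geq2r$. So the critical points of $f_\lambda$ in $U$ lie on $\{y=0\}$, near which $f_\lambda$ is independent of $\lambda$. Cutoffs form a convex set, and hence all the $f_\lambda$ are equivalent by (C1).

Put $H$ in a position realizing $m(f_-,H)$, perturb it as in Lemma \ref{thin}, and take $\lambda$ supported in $[0,\epsilon)$. The Hessians of $f_-|H$ and $f_\lambda|H$ have a positive eigenvalue at every critical point in the tube $r\leq\epsilon$, and the two functions agree elsewhere. They therefore have the same local maxima. The condition on Hessians is open, so a further perturbation of $H$ makes $f_\lambda|H$ Morse without adding a local maximum.
\end{proof}

Next we sort the events of a path into two groups.

\begin{lemma}\label{sort}
Let $X$ and $h$ be as in Theorem \ref{general}. Let $f$ be an excellent function on $X$ with one local maximum, and $c$ a regular value such that the critical points below $c$ are exactly those of index at most $2$. Then there is an $l\geq0$ with the following property. Obtain an excellent function $f_1$ from $f$ by creating $l$ trivial pairs of indices $(2,3)$ in sufficiently small balls centered on $f^{-1}(c)$, each pair straddling the value $c$. Put $W=\{f_1\leq c\}$. Then there is an excellent function $f_2$ with one local minimum, equal to $f_1$ near the closure of $X\setminus W$, such that:
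\begin{enumerate}
\item[(a)] $f_1|W$ and $f_2|W$ are joined by a generic path all of whose critical points have index at most $2$;
\item[(b)] $f_2$ and $h$ are joined by a generic path whose events involve only critical points of index at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\{f\leq c\}$ is connected, since $X$ is obtained from it by attaching handles of index at least $3$. By rearrangement and cancellation of $(0,1)$ pairs we can make $f$ ordered with one local minimum. This is done below some level $c'<c$, away from the small balls, by a path of the kind allowed in (a). So assume it has been done.

By (C3) we can choose $l$ so that the following holds. After trivial $(1,2)$ pairs are added to $f_1$, it is joined by a path $F_t$ of ordered Morse functions to a function $h''$. Here $h''$ is obtained from $h$ by first adding $(2,3)$ pairs, which gives a function $h'$, and then adding $(1,2)$ pairs.

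Each $F_t$ has a regular level separating the indices $2$ and $3$, and these levels move by an isotopy. Composing with isotopies of $X$ and $\R$, we may assume that $\{F_t\leq c\}=W$ and that $F_t$ is independent of $t$ near $\partial W$. This replaces $h$, $h'$ and $h''$ by equivalent functions. All the $(1,2)$ pairs are created inside $W$.

Let $f_2$ equal $h'$ on $W$ and $f_1$ elsewhere. For (a), create the $(1,2)$ pairs of $f_1$, follow $F_t|W$, and remove the $(1,2)$ pairs of $h''$. For (b), follow $F_t$ outside $W$ only, arriving at $h'$, and then remove its $(2,3)$ pairs. A small perturbation makes both paths generic.
\end{proof}

The last lemma performs the changeover. The vector fields in its proof are variants of those used in Morse theory with boundary \cite{LauB}.

\begin{lemma}\label{trench}
Let $f$ be a Morse function on $X$ with one local minimum, and let $M$ cut $X$ into sides $A$ and $B$. Suppose that $f|M$ is Morse with distinct critical values, and that:
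\begin{enumerate}
\item[(i)] the critical points of $f$ on $M$ are exactly those of index at least $3$, and near each of them $f=f|M-s^2$ in a bicollar with $M=\{s=0\}$;
\item[(ii)] every local maximum of $f|M$ is one of these points;
\item[(iii)] the local minima of $f|M$ are lower than all these points.
\end{enumerate}
Then $M$ can be isotoped so that $f|M$ is Morse with one local minimum.
\end{lemma}

\begin{proof}
We first construct a vector field $v$ on $A$ with these properties:
\begin{itemize}
\item its zeros are finite in number and hyperbolic, with stable manifolds of dimension at most $2$;
\item it points strictly out of $A$ along $M$, except at its zeros;
\item $vf>0$, except at its zeros and at the critical points of $f$ on $M$.
\end{itemize}
Near an interior critical point of $f$, which has index at most $2$, use the gradient. Near a critical point of $f$ on $M$, where $A=\{s\geq0\}$, use $v=\nabla(f|M)-\partial_s$. Then $vf=|\nabla(f|M)|^2+2s$.

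Consider any other critical point of $f|M$ with $A$ above it. There are coordinates in which $A=\{s\geq0\}$ and $f=\text{const}+s+Q(x)$, where $Q=\pm x_1^2\pm x_2^2\pm x_3^2$. By (ii) the index of $Q$ is at most $2$. Use
$$v=\nabla Q+(s-|x|^2)\partial_s.$$
Then $vf=s+3|x|^2$, the field points outward along $s=0$ except at the origin, and the stable manifold of the origin has dimension equal to the index of $Q$.

At a critical point of $f|M$ with $A$ below it, every direction increasing $f$ points outward. At a regular point of $f|M$, add a small outward component to a tangent field increasing $f$. These fields, and the gradient elsewhere, are patched by a partition of unity. Construct such a field on $B$ as well.

Since $f$ increases along trajectories, each trajectory either converges to a zero or \emph{exits} transversely through $M$. In a regular level, the points of the first kind lie in countably many submanifolds of dimension at most $1$. A generic arc in the level misses them.

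Let $p$ be a local minimum of $f|M$ other than the lowest, and say $A$ lies below it. Choose $t$ slightly less than $f(p)$, and let $p'$ be the point of height $t$ on the trajectory exiting at $p$. The level $f^{-1}(t)$ meets $M$. It is connected, by (iii) and because $f$ has only one local minimum. So $A\cap f^{-1}(t)$ contains an embedded arc $\alpha(\sigma)$, $0\leq\sigma\leq1$, which meets $M$ only at $\alpha(0)$, transversely, and has $\alpha(1/2)=p'$. Perturb $\alpha$, fixing $p'$, so that all its trajectories exit. The exit points form an embedded arc $\beta\subset M$ through $p$. Call the union of the trajectories from $\alpha$ to $\beta$ the \emph{curtain} of $p$.

Do this for all such minima, on both sides. The exit map from a level to $M$ is a diffeomorphism onto its image. By general position in $M$ we may therefore assume that the arcs $\beta$ are disjoint, and that each contains no critical point of $f|M$ but its own $p$. Then the curtains are disjoint, and we can treat them separately.

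Extend $v$ slightly across $M$. Take coordinates $(\sigma,z)\in R=[0,1]\times D^2$ along $\alpha$ in its level, with $\alpha=\{z=0\}$. Extend them to be constant on trajectories, and use $f$ as a fourth coordinate. Near $\beta$, $M$ is a graph $f=b(\sigma,z)$. For small $\epsilon>0$ and a sufficiently small disk $D^2$, we have $b>t-\epsilon$, the region
$$V=\{(\sigma,z,f): (\sigma,z)\in R,\ t-\epsilon\leq f\leq b(\sigma,z)+\epsilon\}$$
meets $M$ only in this graph, and $p=(1/2,0)$ is the only critical point of $b$. We will push the graph down in $V$ so that $p$ is no longer a minimum.

Choose $\ell:[0,1]\to(t,\infty)$ with $\ell'>0$, $\ell(1/2)<f(p)$ and $\ell(1)>b(1,0)$. Note that $\ell(0)>t=b(0,0)$. After shrinking $D^2$ and choosing $C$ large, the function
$$G=\ell(\sigma)+C|z|^2$$
exceeds $b$ on $\partial R$. It has no critical points, and $G<b$ at $p$. We smooth $\min(b,G)$ in the usual way. Let $\theta$ be smooth and even, with $\theta(u)=|u|$ for $|u|\geq1$ and $\theta''>0$ on $(-1,1)$, and put
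$$b_\eta=\frac{b+G}2-\eta\,\theta\left(\frac{b-G}{2\eta}\right).$$
For small $\eta>0$ we have $t-\epsilon<b_\eta\leq b$, with $b_\eta=b$ near $\partial R$. Writing $a=(1-\theta')/2\in[0,1]$,
\begin{align*}
db_\eta&=a\,db+(1-a)\,dG,\\
\Hess b_\eta&=a\Hess b+(1-a)\Hess G-\frac{\theta''}{4\eta}(db-dG)^2.
\end{align*}
All critical points of $b_\eta$ lie in the zone $|b-G|<2\eta$. There $|db|$ and $|dG|$ are bounded above and away from zero, uniformly for small $\eta$. At a critical point, $db$ and $dG$ therefore have opposite directions and $a$ is bounded away from $0$ and $1$. So $|db-dG|$ and $\theta''$ are bounded below, and for small $\eta$ the Hessian has a negative eigenvalue.

Linear interpolation in $V$ is an isotopy of $M$ from the graph of $b$ to that of $b_\eta$. It removes the local minimum $p$ and creates no other. A final small perturbation restores the Morse condition.
\end{proof}

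\begin{proof}[Proof of Theorem \ref{general}]
Choose a Morse function $\varphi:M\to(0,1)$ with one local maximum, whose critical points of index $0$ and $1$ lie below $c=1/2$ and whose others lie above $c$. On a bicollar $M\times[-2,2]$ put
$$f(x,s)=\chi(s)\varphi(x)-s^2,$$
where $\chi$ is even, nonincreasing in $|s|$, equal to $1$ on $[-1,1]$ and to $0$ near $\pm2$. The critical points of $f$ here are those of $\varphi$ on $M\times0$, with their indices raised by one. The rest of $X$ consists of copies of $A$ and $B$. By hypothesis, $f$ extends over them with values at most $-4$ and with critical points of index at most $2$. We may take $f$ excellent, and Lemma \ref{sort} applies to it.

The $l$ pairs required by that lemma can be created on $M$. Near a point of $\varphi^{-1}(c)$, replace $\varphi-s^2$ by
$$\varphi+\zeta(s)(\varphi'-\varphi)-s^2.$$
Here $\zeta$ is a bump function of small support, equal to $1$ near $0$, and $\varphi'$ is obtained from $\varphi$ by creating a $(1,2)$ pair straddling $c$. If this is done in a small enough ball, $\varphi'-\varphi$ is so small that no critical points appear with $s\neq0$. Call the resulting function $f_1$, and let $W=\{f_1\leq c\}$.

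On $M\cap W$, the function $f_1$ has only critical points of index $0$ and $1$. Thus $m(f_1|W,M\cap W)=0$. By Lemmas \ref{sort}(a) and \ref{invariance}, an isotopy supported in the interior of $W$ arranges that $f_2|M$ has no local maximum in $W$. By a perturbation, $M$ misses the critical points of $f_2$ in $W$, and $f_2|M$ has distinct critical values.

Nothing has changed outside $W$. There the critical points of $f_2|M$ have index $2$ or $3$ and are exactly the critical points of $f_2$, with the local form (i). Lemma \ref{trench} now gives a position of $M$ on which $f_2$ has one local minimum, that is, $m(-f_2,M)=1$.

Finally, the negative of the path in Lemma \ref{sort}(b) has events involving only indices at most $2$. Lemma \ref{invariance}, applied to $X$, gives $m(-h,M)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A Heegaard embedding has connected levels, so it has one local maximum. By Proposition \ref{lower}, one local maximum implies that both sides are $2$-handlebodies. Conversely, if they are, Theorem \ref{general} applied to $-h$ gives an ambient isotopy $\Phi_t$ of $S^4$ taking $M$ to a generic position $M'$ with one local maximum.

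We can make this isotopy fix the poles. The cap at the absolute maximum of $M'$ can be swept across the north pole without changing the number of critical points, and likewise at the south pole. So we may assume that each pole and its image under $\Phi_1$ lie on the same side of $M'$. The sides are connected, so after a further isotopy supported off $M'$, the map $\Phi_1$ fixes both poles. Their tracks form a loop in the space of ordered pairs of distinct points of $S^4$, which is simply connected. By isotopy extension, $\Phi_t$ can be deformed, keeping its ends, to fix the poles throughout.

Thus $M$ is isotopic to $M'$ in $S^3\times\R$. By \cite[Theorem 4.1]{AF}, $M'$ is isotopic there to a Heegaard embedding.
\end{proof}

The argument also works for one side at a time.

\begin{scholium}\label{oneside}
Suppose $S^4=A\cup_MB$, where $A$ is a $2$-handlebody and $B$ is arbitrary. Then $M$ can be isotoped so that $A$ lies above no local maximum of $h|M$ except possibly the absolute one.
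\end{scholium}

\begin{proof}
In the proof of Theorem \ref{general}, allow $f$ to have critical points of index $3$ in $B$. Choose $\varphi$ and a gradient-like field so that their ascending arcs run through the bicollar along segments $\{x\}\times[-2,0)$ with $\varphi(x)>c$. Raise these points above $c$ by a change supported near the arcs, in the interior of $B$ \cite[Lemma 2.1]{Lau}.

Now proceed as before. In Lemma \ref{trench} the vector field still exists on $A$, so we can remove every local minimum with $A$ below it, other than the lowest minimum. The proof of Lemma \ref{invariance} preserves the remaining minima, the side below each, and the side containing the ambient minimum. So in the end only the absolute minimum of $h|M$ can have $A$ below it. Rotate $S^4$ to reverse $h$.
\end{proof}

\section{Relation to Kirby diagrams and the Schoenflies problem}

Let $L_1$ and $L_2$ be disjoint unlinks in the equator of $S^4$; they may link each other. Push disjoint spanning disks for $L_1$ into the lower hemisphere and disjoint spanning disks for $L_2$ into the upper one, obtaining $\Delta_1$ and $\Delta_2$. Let $A(L_1,L_2)$ be the lower hemisphere with a neighborhood of $\Delta_1$ removed and a neighborhood of $\Delta_2$ added. Its Kirby diagram has dots on $L_1$ and framing $0$ on $L_2$. Up to orientation, the diagram of the other side is obtained by exchanging dots and zeros. This construction goes back to Gilmer and Livingston \cite{GL}; see also \cite[Chapter 2]{Hillman}. It turns out to give all splittings of $S^4$ into $2$-handlebodies.

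\begin{theorem}\label{links}
Both sides of $M\subset S^4$ are $2$-handlebodies if and only if $M$ is isotopic to $\partial A(L_1,L_2)$ for some pair of unlinks $L_1,L_2$.
\end{theorem}

\begin{proof}
The diagrams prove one direction. For the other, put $M$ in Heegaard position, with the equator between the critical points of index $1$ and $2$. Then $M$ splits the equator into handlebodies $A_0\subset A$ and $B_0\subset B$. Sweeping the caps across the poles, assume that the north pole is in $B$ and the south pole in $A$.

Descend from the absolute maximum. Each critical point of index $2$ adds a tube along an arc in a handlebody whose complement is again a handlebody. Such an arc is boundary parallel, by the lemma of Frohman in \cite[Lemma 4.2]{AF}. Each tube can thus be shrunk into a small ball away from the earlier ones, and the tubes can be added in any order, as remarked after \cite[Theorem 4.5]{AF}.

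So we may assume that, going up from the equator, the level surface is first compressed along disjoint disks in $B_0$, and that all later critical points have $B$ above them. The first compressions attach $2$-handles to $A$ whose cores are these disks, pushed upward. The later critical points attach nothing to $A$. Hence the upper half of $A$ is a regular neighborhood of $A_0\cup\Delta_2$, where $L_2=\partial\Delta_2$ is an unlink, pushed slightly into $A_0$. In the same way the lower half of $B$ is a regular neighborhood of $B_0\cup\Delta_1$, for an unlink $L_1\subset B_0$. Flattening the collars on $A_0$ and $B_0$ into the equator carries $A$ to $A(L_1,L_2)$.
\end{proof}

Now let $M$ be a $3$-sphere. Capping off its sides gives homotopy spheres $\hat A$ and $\hat B$. By the disk theorem, $A$ is a $2$-handlebody exactly when $\hat A$ has a decomposition without $3$-handles. Turning it over, this says that $\hat A$ has one without $1$-handles. Theorem \ref{main} therefore gives:

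\begin{scholium}
A $3$-sphere in $S^4$ is isotopic to a Heegaard embedding if and only if $\hat A$ and $\hat B$ both admit handle decompositions without $1$-handles.\qed
\end{scholium}

So the problem, raised in \cite[Section 2]{AF}, of isotoping every $3$-sphere to have one local maximum is equivalent to a problem about abstract handle decompositions. Po\'enaru \cite{Po} has announced that the sides of a smooth $3$-sphere never need $1$-handles. That statement would put every $3$-sphere in Heegaard position; we neither use it nor verify it here.

We have not determined $\mu(M)$ when $3$-handles are needed. The obstruction in Theorem \ref{spun} comes from the fundamental group, and we do not know whether $\mu(M)=1+n_3(A)+n_3(B)$ holds whenever both sides are simply connected.

\end{document}
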